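\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[A short proof of the product inequality for Yamabe constants]
{A short proof of the Ammann--Dahl--Humbert product inequality for Yamabe constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Dahl and Humbert bounded the conformal Yamabe constant of a Riemannian product from below in terms of the Yamabe constants of its factors. We give a short proof of their theorem, with the same hypotheses and the same constant. We write the probability density $|u|^{2m/(m-2)}$ of a normalized test function as a marginal density times a conditional density, and use these two densities as weights on the two factors. The inequality of arithmetic and geometric means, applied pointwise, finishes the proof.
\end{abstract}

\maketitle

\section{The theorem}

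For $n\ge 3$ put $a_n=\frac{4(n-1)}{n-2}$ and $p_n=\frac{2n}{n-2}$. Let $N$ be a Riemannian $n$-manifold with scalar curvature $s_N$. Manifolds need not be compact or complete, and integrals are taken with respect to Riemannian volume. For $f\in C_c^\infty(N)$ set
\[
Q_N(f)=\int_N\Bigl(|df|^2+\frac{s_N}{a_n}f^2\Bigr).
\]
The \emph{conformal Yamabe constant} of $N$ is
\[
\mu(N)=a_n\inf\bigl\{Q_N(f): f\in C_c^\infty(N),\ \|f\|_{p_n}=1\bigr\}.
\]
When $\mu(N)\ge0$ we follow \cite{ADH} and write $\nu_N=\bigl(\mu(N)/(na_n)\bigr)^n$.

\begin{theorem}[{Ammann--Dahl--Humbert \cite[Theorem 2.3]{ADH}}]
Let $V$ and $W$ be Riemannian manifolds of dimensions $v,w\ge3$, and let $M=V\times W$ be their Riemannian product, of dimension $m=v+w$. Assume that $\mu(V),\mu(W)\ge0$ and that
\begin{equation}\label{hyp}
\frac{s_V+s_W}{a_m}\ge\frac{s_V}{a_v}+\frac{s_W}{a_w}\qquad\text{on }M.
\end{equation}
Then
\[
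\mu(M)\ge m a_m(\nu_V\nu_W)^{1/m}
=\frac{m a_m}{(va_v)^{v/m}(wa_w)^{w/m}}\,\mu(V)^{v/m}\mu(W)^{w/m}.
\]
Equivalently, $\mu(M)\ge 0$ and $\nu_M\ge\nu_V\nu_W$.
\end{theorem}

\subsection*{Previous work}
The only proof of this theorem that I know of in the literature is the original one. It combines a H\"older inequality for mixed norms \cite{BP}, a gradient estimate for the fibrewise $L^2$-norm of the test function, and Young's inequality. Sung \cite{Sung} quotes the theorem and proves a different comparison, for warped products under a Ricci curvature bound, by symmetrization. The qualitative fact that Sobolev dimensions add under products is older. It follows from Varopoulos's heat kernel characterization of Sobolev inequalities \cite{Var}, and Coulhon, Grigor'yan and Levin \cite{CGL} treat general isoperimetric profiles. Those arguments pass through other inequalities and lose constant factors on the way.

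\subsection*{What is new}
The contribution of this note is the proof in Section~\ref{proof}. It gives the full theorem from one ordinary H\"older inequality, one pointwise AM--GM inequality, and Fubini's theorem. Both lemmas of \cite{ADH} are eliminated: no mixed norm occurs, and no function other than the test function is differentiated. Section~\ref{comp} compares the proofs and credits the ingredients.

\section{The proof}\label{proof}

Let $N$ have dimension $n\ge3$ and $\mu(N)\ge0$. For every $f\in C_c^\infty(N)$ and every measurable $\varphi\ge0$ with $\int_N\varphi\le1$, we have
\begin{equation}\label{weight}
Q_N(f)\ \ge\ n\,\nu_N^{1/n}\,\|f\|_{p_n}^2\ \ge\ \int_N n\,(\nu_N\varphi^2)^{1/n}f^2 .
\end{equation}
The first inequality is the definition of $\mu(N)$. The second is H\"older's inequality $\int\varphi^{2/n}f^2\le(\int\varphi)^{2/n}(\int|f|^{p_n})^{(n-2)/n}$.

Now let $u\in C_c^\infty(M)$ with $\int_M|u|^{p_m}=1$. For $x\in V$ and $y\in W$ put
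\[
\alpha(x)=\int_W|u(x,y)|^{p_m}\,dy,
\qquad
\beta(x,y)=\frac{|u(x,y)|^{p_m}}{\alpha(x)}.
\]
If $\alpha(x)=0$, then $u(x,\cdot)\equiv0$ and we set $\beta(x,\cdot)=0$. Thus
\[
\int_V\alpha=1,\qquad \int_W\beta(x,\cdot)\le1\ \text{ for all }x,\qquad \alpha\beta=|u|^{p_m}.
\]
Then
\begin{align}
Q_M(u)
&\ge\int_W Q_V\bigl(u(\cdot,y)\bigr)\,dy+\int_V Q_W\bigl(u(x,\cdot)\bigr)\,dx \label{one}\\
&\ge\int_M\Bigl(v\,(\nu_V\alpha^2)^{1/v}+w\,(\nu_W\beta^2)^{1/w}\Bigr)u^2 \label{two}\\
&\ge\int_M m\,\bigl(\nu_V\nu_W\,\alpha^2\beta^2\bigr)^{1/m}u^2 \label{three}\\
&=m\,(\nu_V\nu_W)^{1/m}. \label{four}
\end{align}
The four steps are justified as follows.
\begin{itemize}
\item[\eqref{one}] On a product, $|du|^2=|d_xu|^2+|d_yu|^2$ and $s_M=s_V+s_W$. Now use \eqref{hyp}.
\item[\eqref{two}] Apply \eqref{weight} to $u(\cdot,y)\in C_c^\infty(V)$ with $\varphi=\alpha$, and to $u(x,\cdot)\in C_c^\infty(W)$ with $\varphi=\beta(x,\cdot)$.
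\item[\eqref{three}] At each point apply AM--GM to $m$ nonnegative numbers, namely $v$ copies of $(\nu_V\alpha^2)^{1/v}$ and $w$ copies of $(\nu_W\beta^2)^{1/w}$.
\item[\eqref{four}] We have $(\alpha\beta)^{2/m}u^2=|u|^{\frac4{m-2}+2}=|u|^{p_m}$, which has integral $1$.
\end{itemize}
Fubini's theorem applies because the integrands in \eqref{one} are continuous with compact support, and the later ones are measurable and nonnegative. Taking the infimum over $u$ and multiplying by $a_m$ proves the theorem. \qed

\section{Comparison and credit}\label{comp}

\subsection*{Comparison with the original proof}
The proof in \cite{ADH} also begins with the splitting \eqref{one}. Besides the definitions of $\mu(V)$ and $\mu(W)$, it then needs three steps.

\begin{enumerate}
\item[(a)] The function $\gamma(x)=\|u(x,\cdot)\|_{L^2(W)}$ is shown to satisfy $\int_V|d\gamma|^2\le\int_M|d_xu|^2$ \cite[Lemma 2.2]{ADH}, and is used as a test function on $V$. In general $\gamma$ is only Lipschitz, so one differentiates almost everywhere and must allow nonsmooth test functions.

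\item[(b)] Two successive H\"older inequalities give the mixed-norm estimate \cite[Lemma 2.1]{ADH}
\[
\|u\|_{p_m}^2\le
\Bigl(\int_V\Bigl(\int_W|u|^{p_w}\Bigr)^{2/p_w}\Bigr)^{w/m}
\Bigl(\int_V\Bigl(\int_W u^2\Bigr)^{p_v/2}\Bigr)^{(v-2)/m}.
\]

\item[(c)] The two mixed norms are combined by Young's inequality, after rescaling by powers of $\nu_V$ and $\nu_W$.
\end{enumerate}

In Section~\ref{proof}, step (a) has no counterpart. The only test functions on the factors are the smooth slices of $u$, and the weights need only be measurable. In place of (b) there is the identity $\alpha\beta=|u|^{p_m}$ and the H\"older inequality in \eqref{weight}, which concerns a single manifold and serves for both factors. Step (c) becomes the pointwise inequality \eqref{three}. This produces the constant directly and also covers the case $\nu_V\nu_W=0$.

One could instead avoid (a) by using Minkowski's integral inequality, as is customary for mixed-norm inequalities of Littlewood--Blei type \cite{Fou,Grey}. That variant exchanges one auxiliary inequality for another and keeps (b) and (c). The proof above does not use Minkowski's inequality either.

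\subsection*{Sources of the ideas}
The ingredients are classical. Inequality \eqref{weight} is the usual way to rule out bound states of a Schr\"odinger operator by a Sobolev inequality \cite{GMGT}. It is also the easy half of the description of a nonnegative Yamabe constant of a closed manifold as the infimum of the first eigenvalue of the conformal Laplacian over conformal metrics of unit volume \cite{AH}. Passing to marginal and conditional densities and then applying AM--GM is the pattern of Knothe's proof of the Brunn--Minkowski inequality \cite{Kno} and of Gromov's proof of the isoperimetric inequality \cite{Gro}, although no transport map is needed here. Estimating a Schr\"odinger operator one factor at a time is in the spirit of the lifting argument of Laptev and Weidl \cite{LW}. These works are cited for credit only, and the proof does not depend on them.

\end{document}
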